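\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Ergodic Transport and Optimal Joinings of Minimal Entropy for Typical Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant transport plans (joinings) between two Gibbs measures which minimize the integral of a cost. The dynamics are expanding maps, Anosov diffeomorphisms or subshifts of finite type. No twist condition is imposed.

For a generic and prevalent cost of class $C^r$, every optimal joining $\pi$ of $\mu$ and $\nu$ satisfies $h(\pi)\le\max\{h(\mu),h(\nu),r\chi\}$, where $\chi$ is an explicit rate given by the Lyapunov exponents. One set of costs serves for all analytic potentials at once.

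In particular, for the absolutely continuous measures of two expanding circle maps and a typical H\"older, Lipschitz or $C^1$ cost, optimal joinings have the least entropy that a joining can have. For Bernoulli measures on $\mathbb Z^d$, $d\ge2$, this holds for every H\"older exponent.
\end{abstract}

\bigskip
\centerline{0. INTRODUCTION}
\bigskip

Let $S:X\to X$ and $T:Y\to Y$ be uniformly hyperbolic maps with Gibbs measures $\mu$ and $\nu$. A \emph{joining} is an $S\times T$-invariant probability on $X\times Y$ with marginals $\mu$ and $\nu$. Given a continuous cost $c:X\times Y\to\R$, a joining is \emph{optimal} if it minimizes $\int c\,d\pi$ among all joinings. Ornstein's $\bar d$-distance is the best known value of such a problem.

A central principle of Transport Theory is that optimal plans are deterministic. Lopes, Oliveira and Thieullen \cite{LOT}, and Lopes, Oliveira and Smania \cite{LOS}, brought this principle into dynamics. In their work the cost comes from an involution kernel, the marginals are maximizing probabilities, and a twist condition makes the optimal pairs monotone. This is what yields the piecewise analytic subactions of \cite{LOS}.

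How much determinism is left when there is no twist condition and the marginals are prescribed measures of positive entropy? Entropy gives a way to measure it. Every joining satisfies
\[
\max\{h(\mu),h(\nu)\}\le h(\pi)\le h(\mu)+h(\nu).
\]
The product measure attains the upper bound. The lower bound is attained exactly when one of the two processes has zero conditional entropy rate given the other. We show that, in a range of regularities, a typical cost forces the optimal joinings down to the lower bound.

When no marginal is prescribed, the corresponding statement is the theorem of Morris \cite{Mo}: maximizing measures of generic H\"older functions have zero entropy. Contreras \cite{Co} showed that for expanding maps they are generically periodic, and Hao, Koval and Li \cite{HKL} proved prevalence of periodicity for subshifts of finite type. These proofs compare the optimal measure with periodic orbits. That comparison is unavailable here, since a competitor must have \emph{exactly} the marginals $\mu$ and $\nu$. We use instead the response of the optimal cost to a small Gaussian perturbation.

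\section{Definitions and statement of the main result}

The systems $(X,S)$ and $(Y,T)$ both belong to one of the following classes:
\begin{itemize}
\item[(a)] mixing one-sided subshifts of finite type of positive entropy, with the distance $\theta^{\min\{i:\,x_i\ne x_i'\}}$ for a common $\theta\in(0,1)$;
\item[(b)] $C^2$ expanding maps of closed connected Riemannian manifolds;
\item[(c)] transitive $C^2$ Anosov diffeomorphisms of closed connected Riemannian manifolds.
\end{itemize}
Put $Z=X\times Y$ and $F=S\times T$. The \emph{Gibbs measures} $\mu_A$ and $\nu_B$ are the equilibrium states of H\"older potentials $A$ on $X$ and $B$ on $Y$.

For a pair of Gibbs measures, let $\chi_+=\log(1/\theta)$ in case (a). In cases (b) and (c), let $\chi_+$ be the larger of their top Lyapunov exponents. In case (c) define $\chi_-$ in the same way from $S^{-1}$ and $T^{-1}$, and in the other cases put $\chi_-=\infty$. Set
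\[
\chi=\chi(\mu,\nu)=\Big(\frac1{\chi_+}+\frac1{\chi_-}\Big)^{-1}.
\]

For a real number $r>0$, we write $C^r(Z)$ for the Banach space of $r$-H\"older functions in case (a), and for the usual space on a manifold in cases (b) and (c). On manifolds, when $r$ is an integer, everything below also holds for $C^{r-1,1}(Z)$. So Lipschitz costs are included.

\begin{defi}
A property holds for \emph{typical} $c\in C^r(Z)$ if it holds on a dense $G_\delta$ set $\mathcal G$ which is also prevalent. Prevalence means that some compactly supported probability on $C^r(Z)$ gives full measure to every translate of $\mathcal G$ (see \cite{HSY}).
\end{defi}

\begin{defi}
A set $\K$ of pairs $(A,B)$, compact in some H\"older norm, is \emph{thin} if, for each $\varepsilon>0$, it can be covered by $\exp(O(\delta^{-\varepsilon}))$ balls of radius $\delta$ as $\delta\to0$. A \emph{thin family} is a countable union of thin compact sets.
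\end{defi}

Any single pair of H\"older potentials forms a thin family. So do all pairs of locally constant potentials, which give the fully supported Markov measures of all orders. On analytic manifolds, so do all pairs of real analytic potentials. Indeed, for the functions with a given bound on a given complex neighborhood, the logarithm of the covering number is at most a power of $\log(1/\delta)$.

The main result, proved in Section \ref{smain}, is the following.

\begin{thm}\label{main}
Let $r>0$ and let $\mathcal F$ be a thin family. For typical $c\in C^r(Z)$, for every $(A,B)\in\mathcal F$, and for every optimal joining $\pi$ of $\mu_A$ and $\nu_B$,
\[
h(\pi)\le\max\{\,h(\mu_A),\ h(\nu_B),\ r\,\chi(\mu_A,\nu_B)\,\}.
\]
\end{thm}

\begin{cor}\label{cor}
For typical $c\in C^r(Z)$, every optimal joining satisfies
\[
h(\pi)=\max\{h(\mu),h(\nu)\}
\]
in each of the following situations.
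\begin{itemize}
\item[1.] $S,T$ are $C^2$ expanding circle maps, $\mu,\nu$ are their absolutely continuous invariant probabilities, and $r\le1$.
\item[2.] $S,T$ are area preserving $C^2$ Anosov diffeomorphisms of $\mathbb T^2$, both $\mu$ and $\nu$ are the area, and $r\le2$.
\item[3.] $S=T$ is multiplication by an integer $m\ge2$ on $\mathbb T^D$, $\mu$ is Lebesgue measure, $\nu$ ranges over the Gibbs measures of all real analytic potentials, and $r\le D$.
\item[4.] $S,T$ are as in (a), and $\mu,\nu$ range over all fully supported Markov measures with $\max\{h(\mu),h(\nu)\}\ge r\log(1/\theta)$.
\end{itemize}
\end{cor}

In each situation $r\chi\le\max\{h(\mu),h(\nu)\}$. In the first two this follows from the entropy formulas of Rokhlin and Pesin. In the third, the conclusion says that ergodic optimal joinings have dimension $D$ in $\mathbb T^{2D}$, like a plan carried by the graph of a smooth map.

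\bigskip
\noindent{\bf Motivation and discussion of the hypotheses}
\medskip

Optimal joinings for general costs go back to Gray, Neuhoff and Shields \cite{GNS}. Duality and uniqueness in transport problems with invariance constraints are studied in \cite{LM}, \cite{Za} and \cite{GM}, and approximation by finite blocks in \cite{OMN}. For the quadratic cost and certain real valued processes, optimal joinings are known to be given by maps \cite{RS}, \cite{KZ}. We know of no earlier bound on the entropy of typical optimal joinings of systems of finite entropy.

Joinings of minimal entropy exist by the theorems of Sinai and Ornstein. Keane and Smorodinsky \cite{KS} construct them from sparse couplings of blocks, and Burton and Rothstein \cite{BR} find them by a category argument in a space of joinings. Corollary \ref{cor} says that they are also the solutions of a typical variational problem.

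Some genericity is necessary, since for $c=0$ the product measure is optimal. The exceptional set of costs, however, does not depend on the marginals within $\mathcal F$. In this respect the conclusion is a property of the cost alone, as the twist condition is.

The theorem has two limitations. First, minimal entropy is weaker than being carried by a graph. Example \ref{ex} shows that optimal joinings can robustly fail to be isomorphisms, and we do not know whether they are typically graphs over one of the factors. Second, we do not know whether the term $r\chi$ is needed. It disappears on lattices of dimension at least two (Theorem \ref{lattice}).

\bigskip
\noindent{\bf Strategy of the proof}
\medskip

Add to the cost a small Gaussian noise at spatial scale $e^{-j}$, and let $D_j$ be the normalized mean decrease of the optimal cost on long blocks. We prove two bounds which cannot both hold. For a typical cost, $D_j<j^{-2}$ infinitely often. If an optimal joining has excess entropy, then $D_j\ge\mathrm{const}/j$ for all large $j$.

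The second bound is the main point. A perturbation of the form $\varphi(x)+\psi(y)$ has the same integral for all plans, so we must show that the noise is far from this form. If it were close, alternating sums along a chain $x_0,y_0,x_1,y_1,\dots$ would telescope. The ends of the chain would then determine a short list of the cells visited by an orbit, and this list would compress the process below its entropy.

Alternating chains are a classical tool for uniqueness in transport (see \cite{MR}). The combination of concavity, Gaussian concentration and Gaussian integration by parts is borrowed from the theory of disordered systems (see \cite{AW}, \cite{Ta}).

\bigskip
\noindent{\bf Section by section description}
\medskip

Section \ref{sblock} reduces the problem to blocks. Section \ref{srandom} proves the upper bound for $D_j$. Section \ref{sgood} contains the compression estimate, and Section \ref{schain} applies it to alternating chains. Section \ref{smain} proves the lower bound and the theorem, and ends with an example. The last section treats lattices.

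\section{Coding and the transport problem on blocks}\label{sblock}

We recall some standard facts (see \cite{Bo}, \cite{Ru}, \cite{PP}). Markov partitions give mixing subshifts of finite type, two-sided in case (c), with H\"older semiconjugacies onto $X$ and $Y$. A preimage of $z\in Z$ is a \emph{coding} of $z$. Its letters are pairs of symbols, and we denote their number by $q$. Each letter names a closed rectangle in $Z$, and $F^tz$ lies in the rectangle named by the $t$-th letter of any coding of $z$.

The points which lie in two rectangles form a null set for every joining of Gibbs measures. Hence $\mu$, $\nu$ and each of their joinings $\pi$ can be regarded as stationary processes, with unchanged entropies. We write $\mu_n,\nu_n,\pi_n$ for their laws on the coordinates $0,\dots,n-1$.

A \emph{block} is a pair $e=(u,v)$ of admissible words of length $n$. For each block fix a point $z(e)\in Z$ with a coding equal to $e$ on these coordinates. There are $C$ and $\lambda<1$ such that any other such point $z$ satisfies
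\begin{equation}\label{shadow}
\dist(F^tz,F^tz(e))\le C\lambda^{\min\{t,n-t\}},\qquad 0\le t<n .
\end{equation}

We use three properties of Gibbs measures. In (G2) and (G3) the constants are uniform over a compact set of H\"older potentials.
\begin{itemize}
\item[(G1)] Given any event of positive measure which depends on the coordinates $0,\dots,l-1$, the conditional law of the $n$ coordinates starting at $l+m$ is at least $(1-C\lambda^m)\mu_n$. Here $C$ and $\lambda<1$ depend only on $\mu$.
\item[(G2)] A ball of radius $\rho$ has measure at most $C\rho^{\kappa_0}$, for some $\kappa_0>0$.
\item[(G3)] $\sum_u|\mu_{A,n}(u)-\mu_{A',n}(u)|\le Cn\|A-A'\|$.
\end{itemize}
Property (G1) is exponential $\psi$-mixing. Property (G2) follows from the Gibbs bound on Bowen balls. For (G3), pass to a cohomologous normalized one-sided potential $\bar A$. Then $\mu_{A,n}(u)=\int e^{\bar A_n(ux)}d\mu_A(x)$, where $\bar A_n$ is the Birkhoff sum and the integrand is zero if $ux$ is not admissible. The integrand has H\"older norm at most $C\mu_{A,n}(u)$. Both $\bar A$ and the functional $\mu_A$ on H\"older functions are analytic in $A$. So the derivative of $\log\mu_{A,n}(u)$ along the segment from $A$ to $A'$ is at most $Cn\|A-A'\|$ in absolute value.

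\begin{defi}
Put $c_n(e)=\sum_{t=0}^{n-1}c(F^tz(e))$ and
\[
V_n(c)=\min\Big\{\int c_n\,d\gamma:\ \gamma\text{ is a coupling of }\mu_n\text{ and }\nu_n\Big\}.
\]
\end{defi}

By linear programming duality there are functions $f,g$ such that the \emph{slack} $s(u,v)=c_n(u,v)-f(u)-g(v)$ is nonnegative and
\begin{equation}\label{slack}
\int c_n\,d\gamma=V_n(c)+\int s\,d\gamma
\end{equation}
for every coupling $\gamma$. The next lemma is a quantitative form of the block approximation of \cite{GNS} (compare \cite{OMN}).

\begin{lem}\label{glue}
If $c$ is H\"older and $\pi$ is an optimal joining of two Gibbs measures, then $\int s\,d\pi_n=O(\log n)$.
\end{lem}

\begin{proof}
Let $\gamma$ attain $V_n(c)$. Choose $m=O(\log n)$ with $C\lambda^m\le1/n$ in (G1), for both measures. Consider the intervals $I_i=[i(n+m),\,i(n+m)+n)$, $i\ge0$.

We draw blocks $(U_i,V_i)$ successively. Let $\mu'$ be the conditional law under $\mu$ of the word on $I_i$, given that the words on the earlier intervals are $U_0,\dots,U_{i-1}$. By (G1), $\mu'=(1-\frac1n)\mu_n+\frac1n\mu''$ for a probability $\mu''$. Define $\nu''$ in the same way, and draw $(U_i,V_i)$ with law $(1-\frac1n)\gamma+\frac1n\mu''\otimes\nu''$. The sequences $(U_i)$ and $(V_i)$ then have the laws prescribed by $\mu$ and $\nu$. Filling in the other coordinates according to the conditional measures gives a coupling of $\mu$ and $\nu$.

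By (\ref{shadow}), the sum of $c$ over $I_i$ differs from $c_n(U_i,V_i)$ by $O(1)$. So the expected sum of $c$ over each period of length $n+m$ is at most $V_n(c)+O(\log n)$. A limit of Ces\`aro averages of the iterates of this coupling is a joining $\pi'$, and
\[
(n+m)\int c\,d\pi\le(n+m)\int c\,d\pi'\le V_n(c)+O(\log n).
\]
Since $\int c_n\,d\pi_n=n\int c\,d\pi+O(1)$, the claim follows from (\ref{slack}).
\end{proof}

\section{Random perturbations of the cost}\label{srandom}

For each large integer $j$ fix a finite family $(b_p)_{p\in P_j}$ in $C^r(Z)$, and write $\xi\cdot b=\sum_p\xi_pb_p$. We require, with a constant $C_0$ independent of $j$:
\begin{itemize}
\item[-] $0\le b_p\le1$, and the support of $b_p$ has diameter at most $C_0e^{-j}$;
\item[-] at each point some $b_p$ equals $1$, and at most $C_0$ of them are nonzero;
\item[-] $\#P_j\le e^{C_0j}$ and $\|\xi\cdot b\|_{C^r}\le C_0e^{rj}|\xi|_\infty$.
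\end{itemize}
In case (a) take the indicators of the cylinders of length $\lceil j/\log(1/\theta)\rceil$. On manifolds take smooth bumps centered at a maximal $e^{-j}$-separated set.

From now on
\[
\sigma=\sigma_j=j^{-2}e^{-rj},\qquad \tau=\tau_j=j^{-5}e^{-rj},\qquad n=n_j=\lceil j^{10}e^{rj}\rceil .
\]
The \emph{occupation vector} $N(e)\in\R^{P_j}$ of a block is given by
\[
N_p(e)=\sum_{t=0}^{n-1}b_p(F^tz(e)).
\]
It has at most $C_0n$ nonzero coordinates, $|N(e)|_1\le C_0n$, and $(\xi\cdot b)_n=\langle\xi,N\rangle$. Below, $\xi$ is a standard Gaussian vector in $\R^{P_j}$, so that $\E|\xi|_\infty\le C\sqrt j$.

\begin{defi}
The \emph{response} of $c$ at scale $j$, for the marginals $\mu_A$ and $\nu_B$, is
\[
D_j(c;A,B)=\frac{V_n(c)-\E\,V_n(c+\tau\,\xi\cdot b)}{n\tau}.
\]
\end{defi}

\begin{lem}\label{conc}
Let $\K$ be a thin compact set and $M>0$. As $j\to\infty$,
\[
\Pb\Big(\sup_{(A,B)\in\K}D_j(c'+\sigma\,\xi\cdot b;A,B)\ge j^{-2}\Big)\to0,
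\]
uniformly over continuous $c'$ with $\|c'\|_\infty\le M$.
\end{lem}

\begin{proof}
First fix $(A,B)\in\K$ and write $D(\xi)=D_j(c'+\sigma\xi\cdot b;A,B)$.

\emph{The mean.} Independent Gaussian noises of amplitudes $\sigma$ and $\tau$ add up to one of amplitude $\sqrt{\sigma^2+\tau^2}\le\sigma+\tau^2/\sigma$. Hence
\[
\E D=\frac{\E\big[V_n(c'+\sigma\xi\cdot b)-V_n(c'+\sqrt{\sigma^2+\tau^2}\,\xi\cdot b)\big]}{n\tau}
\le C_0\frac\tau\sigma\,\E|\xi|_\infty\le Cj^{-5/2}.
\]

\emph{The fluctuations.} Let $\gamma$ be a coupling of $\mu_n$ and $\nu_n$, and put $w=\int N\,d\gamma$. Except for $O(j)$ times $t$ near the ends of the block, the distance in (\ref{shadow}) is at most $e^{-j}$. For the other times, $b_p(F^tz(u,v))\neq0$ forces $S^tx$ into a fixed ball of radius $Ce^{-j}$, for every $x$ coded by $u$. By (G2), with $\kappa_1=\min\{\kappa_0,r\}$,
\[
|w|_\infty\le Cne^{-\kappa_0j}+Cj\le Cne^{-\kappa_1j}.
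\]
As $|w|_1\le C_0n$, we get $|w|_2\le Cne^{-\kappa_1j/2}$. For any cost $\tilde c$, the function $\xi\mapsto V_n(\tilde c+\sigma\xi\cdot b)$ is a minimum of affine functions with slopes $\sigma w$. Therefore $D$ is Lipschitz for the Euclidean norm, with constant $Cj^3e^{-\kappa_1j/2}$. Gaussian concentration gives
\begin{equation}\label{tail}
\Pb\big(D\ge\E D+\tfrac13j^{-2}\big)\le\exp\big(-e^{\kappa_1j}/(Cj^{10})\big).
\end{equation}

\emph{All marginals at once.} Changing the two marginals by a total of $\delta$ in $\ell^1$ changes $V_n(c)$ by at most $n\|c\|_\infty\delta$. With probability tending to one, $\|c'+\sigma\xi\cdot b\|_\infty\le M+1$. On this event, by (G3), the response is Lipschitz in $(A,B)$ with constant $Cn/\tau\le Cj^{15}e^{2rj}$. Take a net in $\K$ of mesh $e^{-(2r+1)j}$. Since $\K$ is thin, it can be chosen with $\exp(O(e^{\kappa_1j/2}))$ elements. Summing (\ref{tail}) over the net proves the lemma.
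\end{proof}

\begin{pro}\label{upper}
Let $\mathcal F=\bigcup_i\K_i$, with each $\K_i$ thin and compact. For typical $c\in C^r(Z)$ and for every $i$, there are infinitely many $j$ with
\[
\sup_{(A,B)\in\K_i}D_j(c;A,B)<j^{-2}.
\]
\end{pro}

\begin{proof}
For fixed $i$ and $j$ the supremum is a Lipschitz function of $c$ in the uniform norm. So the set $\mathcal G$ of costs with the stated property is a $G_\delta$.

Take independent standard Gaussian vectors $\xi^{(j)}\in\R^{P_j}$, and let
\[
\zeta_J=\sum_{j\ge J}\sigma_j\,\xi^{(j)}\cdot b .
\]
The $j$-th term has expected $C^r$ norm at most $Cj^{-3/2}$. Thus the series converges absolutely almost surely, and $\zeta_J\to0$ as $J\to\infty$.

Fix $c_0\in C^r(Z)$. For $j\ge J$ write $c_0+\zeta_J=c_j'+\sigma_j\xi^{(j)}\cdot b$. Here $c_j'$ is independent of $\xi^{(j)}$, and $\sup_j\|c_j'\|_\infty<\infty$ almost surely. By Lemma \ref{conc}, the probability that $c_0+\zeta_J$ satisfies the inequality for $\K_i$ at scale $j$ tends to one. Hence $c_0+\zeta_J\in\mathcal G$ almost surely.

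Letting $J\to\infty$ shows that $\mathcal G$ is dense. The law of $\zeta_J$ is carried by a separable closed subspace, so it gives positive measure to a compact set. Its normalized restriction to that set shows that $\mathcal G$ is prevalent.
\end{proof}

\section{Good blocks and a counting lemma}\label{sgood}

From here until the end of the proof of Proposition \ref{lower}, we fix $c\in C^r(Z)$, Gibbs measures $\mu,\nu$, and an \emph{ergodic} optimal joining $\pi$. Write $h=h(\pi)$, $h_1=h(\mu)$, $h_2=h(\nu)$. We assume
\begin{equation}\label{excess}
h>\max\{h_1,h_2,r\chi\}.
\end{equation}

Choose $\chi_+'>\chi_+$ and, in case (c), $\chi_-'>\chi_-$. In the other cases let $\chi'_-=\infty$. By (\ref{excess}) we can do this, and choose $\varepsilon>0$, so that $\chi'=(1/\chi_+'+1/\chi_-')^{-1}$ satisfies $\max\{h_1,h_2,r\chi'\}<h-5\varepsilon$. Put
\[
k_\pm=\lfloor j/\chi_\pm'\rfloor,\qquad k=k_-+k_+ .
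\]
Then $k=j/\chi'+O(1)$, and for large $j$
\begin{equation}\label{nk}
n\le e^{k(h-4\varepsilon)}.
\end{equation}
This is the only place where $h>r\chi$ is used.

The \emph{window} of a coding is its word on the coordinates $-k_-,\dots,k_+-1$.

\begin{lem}\label{res}
Let $C>0$. For $\pi$-almost every $z$ and all large $j$, the codings of the points of the ball $B(z,Ce^{-j})$ have at most $e^{\varepsilon k}$ different windows.
\end{lem}

\begin{proof}
In case (a) there is only one window. Consider cases (b) and (c), and fix $\rho>0$. We claim that for almost every $z$ and all large $j$,
\begin{equation}\label{bowen}
F^tB(z,Ce^{-j})\subset B(F^tz,\rho),\qquad -k_-\le t<k_+ .
\end{equation}
Choose $m\ge1$ and $\eta>0$ with $\frac1m\int\log\|DS^m\|\,d\mu<\chi_+'-2\eta$. On a ball of small fixed radius about any point $x$, the map $S^m$ has Lipschitz constant at most $e^{m\eta}\|DS^m(x)\|$. The measure $\mu$ is ergodic for $S^m$. So, for almost every $x$, the product of these constants along the first $i$ points of its $S^m$-orbit is at most $C(x)e^{im(\chi_+'-\eta)}$. Since $e^{-j}e^{k_+(\chi_+'-\eta)}\to0$, induction on $i$ gives (\ref{bowen}) for the first coordinate and $t\ge0$. The same argument applies to $T$, and to the inverses in case (c).

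Let $E_\rho$ be the set of points whose $\rho$-ball meets two rectangles. Then $\pi(E_\rho)\to0$ as $\rho\to0$. If $F^tz\notin E_\rho$, then by (\ref{bowen}) all the codings in question have the same letter at time $t$. By the ergodic theorem there are at most $q^{(\pi(E_\rho)+o(1))k}$ windows. It suffices to take $\rho$ small.
\end{proof}

For $p\in P_j$, let $W_p$ be the set of windows of the codings of points in the support of $b_p$. Call $p$ \emph{regular} if $\#W_p\le e^{\varepsilon k}$.

For a block $e=(u,v)$ and $0\le t\le n-k$, let $e^t=(u^t,v^t)$ be the subword of length $k$ starting at $t$. Choose an index $p_t=p_t(e)$ with $b_{p_t}(F^{t+k_-}z(e))=1$. Then
\begin{equation}\label{pt}
e^t\in W_{p_t}\qquad\text{and}\qquad \#\{t:\ p_t=p\}\le N_p(e).
\end{equation}

\begin{defi}
Given $\eta>0$, the position $t$ is \emph{good} for $e$ if:
\begin{itemize}
\item[(i)] $\pi_k(e^t)\ge e^{-k(h+\eta)}$, $\ \mu_k(u^t)\le e^{-k(h_1-\eta)}$ and $\nu_k(v^t)\le e^{-k(h_2-\eta)}$;
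\item[(ii)] $u^{t'}\ne u^t$ for all positions $t<t'\le t+e^{k(h_1-\varepsilon)}$, and $v^{t'}\neq v^t$ for all positions $t<t'\le t+e^{k(h_2-\varepsilon)}$;
\item[(iii)] $p_t$ is regular.
\end{itemize}
Let $\Gamma$ be the set of blocks $e$ which have $\pi_n(e)>0$, at least $(1-\eta)n$ good positions, and $s(e)\le j^2$.
\end{defi}

\begin{lem}\label{mass}
One can choose $\eta=\eta_j\to0$ so that $\pi_n(\Gamma)\to1$.
\end{lem}

\begin{proof}
Fix $\eta>0$ and discard $O(j)$ positions near the ends of the block. We claim that each remaining position is good with $\pi_n$-probability tending to one, uniformly in the position.

For (i) this is the Shannon--McMillan theorem. For (ii) we use the theorem of Ornstein and Weiss (see \cite{OW} and \cite[Section II.5]{Sh}). It states that, for an ergodic process, the first positive time $R_k$ at which the initial $k$-word reappears satisfies $\frac1k\log R_k\to$ entropy, almost surely. For (iii), (\ref{shadow}) shows that the support of $b_{p_t}$ lies in $B(F^{t+k_-}z,(C_0+2)e^{-j})$ for every $z$ coded by $e$. So Lemma \ref{res} and the invariance of $\pi$ apply.

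By Lemma \ref{glue}, $\int s\,d\pi_n=O(j)$. Markov's inequality, applied to $s$ and to the number of positions which are not good, gives $\pi_n(\Gamma)\to1$. A diagonal argument lets $\eta$ tend to zero.
\end{proof}

We fix such a sequence $\eta_j$. For $\Lambda\subset P_j$, call $e\in\Gamma$ \emph{$\Lambda$-marked} if at least $n/4$ of its good positions have $p_t\in\Lambda$.

\begin{lem}\label{count}
Fix $M$. Uniformly over words $u$ and sets $\Lambda$ with $\#\Lambda\le Mn$,
\begin{align*}
\log\#\{v:\ (u,v)\in\Gamma\}&\le n(h-h_1)+o(n),\\
\log\#\{v:\ (u,v)\text{ is $\Lambda$-marked}\}&\le n(h-h_1-\varepsilon/4)+o(n).
\end{align*}
The same bounds hold with the roles of $u$ and $v$ exchanged and $h_2$ in place of $h_1$.
\end{lem}

\begin{proof}
Let $W$ be the union of the sets $W_p$ over the regular $p\in\Lambda$. Then $\#W\le Mne^{\varepsilon k}$. Call a $k$-word \emph{heavy} if it is the first component of more than $e^{k(h-h_1-\varepsilon)}$ elements of $W$. There are at most $Mne^{-k(h-h_1-2\varepsilon)}$ heavy words. By (ii), a given word equals $u^t$ for at most $1+ne^{-k(h_1-\varepsilon)}$ good positions. So, by (\ref{nk}), the number of good positions with $u^t$ heavy is at most
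\[
Mn\big(e^{-k(h-h_1-2\varepsilon)}+ne^{-k(h-3\varepsilon)}\big)\le2Mne^{-\varepsilon k}=o(n).
\]

Divide the positions of a block $(u,v)\in\Gamma$ into three types. Given $u$, $\Lambda$, $t$ and the type of $t$, there are at most $e^{k\alpha_t}$ possibilities for $v^t$, where $\alpha_t$ is as follows.
\begin{itemize}
\item[1.] If $t$ is good, $p_t\in\Lambda$ and $u^t$ is not heavy, then $\alpha_t=h-h_1-\varepsilon$, because $e^t\in W$.
\item[2.] At the other good positions, $\alpha_t=h-h_1+2\eta$, by (i).
\item[3.] At the remaining positions, $\alpha_t=\log q$.
\end{itemize}
For every block of $\Gamma$ we have $\sum_t\alpha_t\le n(h-h_1)+o(n)$. A $\Lambda$-marked block has at least $n/4-o(n)$ positions of type 1, so for it $\sum_t\alpha_t\le n(h-h_1-\varepsilon/4)+o(n)$.

There is a residue class modulo $k$ on which the sum of the $k\alpha_t$ is at most $\sum_t\alpha_t$. The subwords starting in this class are disjoint and cover all but at most $2k$ letters. We describe $v$ by giving the class, the types of its positions, the corresponding subwords, and the uncovered letters. Apart from the subwords there are at most $k\,3^{n/k}q^{2k}=e^{o(n)}$ choices. This proves both bounds.
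\end{proof}

Let $\gamma_0=\pi_n(\,\cdot\,|\,\Gamma)$, and let $\mathcal C$ be the set of probabilities on $\Gamma$ with the same two marginals as $\gamma_0$. Write $H$ for Shannon entropy. From
\[
nh\le H(\pi_n)\le\log2+H(\gamma_0)+(1-\pi_n(\Gamma))\,n\log q
\]
we get $H(\gamma_0)\ge nh-o(n)$. By concavity of $H$, the first marginal of $\gamma_0$ has entropy at most $H(\mu_n)/\pi_n(\Gamma)=nh_1+o(n)$, and similarly for the second. Consequently, if $(U,V)$ has law $\gamma\in\mathcal C$ and
\begin{equation}\label{high}
H(\gamma)\ge H(\gamma_0)-nj^{-1/4},
\end{equation}
then
\begin{equation}\label{cond}
H(V|U)\ge n(h-h_1)-o(n),\qquad H(U|V)\ge n(h-h_2)-o(n).
\end{equation}

\section{Alternating chains}\label{schain}

The purpose of this section is to show that the occupation vector is far from every sum of a function of $u$ and a function of $v$.

\begin{pro}\label{key}
There is $\kappa>0$ such that, for all large $j$, every $\gamma\in\mathcal C$ satisfying (\ref{high}), and all functions $\varphi,\psi$ with values in $\R^{P_j}$,
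\[
\int|N(u,v)-\varphi(u)-\psi(v)|_2^2\,d\gamma\ \ge\ \kappa n .
\]
\end{pro}

\begin{proof}
Put $L=\lceil16\log q/\varepsilon\rceil$, $\kappa=(40L)^{-2}$ and $M=2LC_0+1$. Suppose that $R=N-\varphi-\psi$ satisfies $\int|R|_2^2\,d\gamma<\kappa n$.

\medskip
\emph{Step 1: a step at which the chain forgets little.} Let $U_0,V_0,U_1,V_1,\dots$ be the Markov chain in which all the pairs $(U_l,V_l)$ and $(U_{l+1},V_l)$ have law $\gamma$. The mutual information with $U_0$ is nonincreasing along the chain, and it starts at $H(U_0)\le n\log q$. So there is $i<L$ with
\[
I(U_0;U_i\,|\,V_i)=I(U_0;U_i)-I(U_0;V_i)\le\frac{n\log q}{L}\le\frac{\varepsilon n}{16}.
\]
By the Markov property and (\ref{cond}),
\begin{equation}\label{low}
\begin{aligned}
H(V_i\,|\,U_i,U_0)&\ge n(h-h_1)-o(n),\\
H(U_i\,|\,V_i,U_0)&\ge n(h-h_2)-\varepsilon n/16-o(n).
\end{aligned}
\end{equation}

\medskip
\emph{Step 2: two short lists.} Define
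\[
\Phi=\varphi(U_i)-\varphi(U_0),\qquad \Psi=\psi(V_i)+\varphi(U_0),
\]
\[
\Lambda_1=\{p:\ |\Phi_p|\ge1/3\},\qquad\Lambda_2=\{p:\ |\Psi_p|\ge1/3\}.
\]
The list $\Lambda_1$ is determined by $(U_0,U_i)$, and $\Lambda_2$ is determined by $(U_0,V_i)$. Moreover
\[
\Phi=\sum_{l<i}\big[(N-R)(U_{l+1},V_l)-(N-R)(U_l,V_l)\big],\qquad
\Phi+\Psi=(N-R)(U_i,V_i).
\]
Let $\Delta$ be the sum of $|R|_2$ over the $2i+1$ blocks which appear here. Then $\E\Delta\le2L\sqrt{\kappa n}=\sqrt n/20$. So the event $E=\{\Delta\le\sqrt n/10\}$ has probability at least $1/2$.

Each of $\Phi,\Psi$ is a signed sum of at most $2L$ occupation vectors, plus a vector of Euclidean norm at most $\Delta$. Hence, on $E$, each list has at most $2LC_0n+9\Delta^2\le Mn$ elements.

\medskip
\emph{Step 3: one of the lists marks the last block.} In this step $N$, $R$ and $p_t$ are evaluated at $(U_i,V_i)$. If $N_p\ge1$ and $p\notin\Lambda_1\cup\Lambda_2$, then $R_p>N_p-2/3\ge N_p/3$, and so $N_p\le N_p^2\le9R_p^2$. By (\ref{pt}), on $E$ the number of positions with $p_t\notin\Lambda_1\cup\Lambda_2$ is at most $9|R|_2^2\le9n/100$. There are at least $(1-\eta)n$ good positions. Thus, on $E$ and for large $j$, the block $(U_i,V_i)$ is $\Lambda_1$-marked or $\Lambda_2$-marked.

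For $a=1,2$, let $E_a$ be the event that $\#\Lambda_a\le Mn$ and $(U_i,V_i)$ is $\Lambda_a$-marked. We have shown that
\begin{equation}\label{half}
\Pb(E_1)+\Pb(E_2)\ge1/2 .
\end{equation}

\medskip
\emph{Step 4: compression.} Conditioning on the indicator of $E_a$ lowers an entropy by at most $\log2$. Lemma \ref{count} therefore gives
\begin{align*}
H(V_i\,|\,U_i,U_0)&\le n(h-h_1)-\Pb(E_1)\,\varepsilon n/4+o(n),\\
H(U_i\,|\,V_i,U_0)&\le n(h-h_2)-\Pb(E_2)\,\varepsilon n/4+o(n).
\end{align*}
Comparison with (\ref{low}) yields $\Pb(E_1)=o(1)$ and $\Pb(E_2)\le1/4+o(1)$. The error terms do not depend on $\gamma$, $\varphi$ or $\psi$. For large $j$ this contradicts (\ref{half}).
\end{proof}

\section{Optimal joinings of minimal entropy}\label{smain}

We now use Proposition \ref{key} to build a coupling which profits from the noise and keeps the marginals exactly.

\begin{pro}\label{lower}
Suppose that an ergodic optimal joining of $\mu_A$ and $\nu_B$ for $c\in C^r(Z)$ satisfies (\ref{excess}). Then there is $\kappa>0$ such that $D_j(c;A,B)\ge\kappa/(3j)$ for all large $j$.
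\end{pro}

\begin{proof}
Take $\kappa$ from Proposition \ref{key}. For $\omega\in\R^{P_j}$, let $\gamma^\omega$ be the maximizer on $\mathcal C$ of the strictly concave function
\[
\gamma\mapsto H(\gamma)-\Big\langle\omega,\int N\,d\gamma\Big\rangle .
\]
The element $\gamma_0\in\mathcal C$ charges every block of $\Gamma$, and $-x\log x$ has infinite slope at $0$. So $\gamma^\omega$ also charges every block. By the implicit function theorem it is smooth in $\omega$.

Let $\mathcal L$ be the space of real functions on $\Gamma$ of the form $f(u)+g(v)$. The first order condition is $\log\gamma^\omega+\langle\omega,N\rangle\in\mathcal L$. Differentiating in $\omega_p$ gives
\[
\partial_p\log\gamma^\omega+N_p\in\mathcal L .
\]
The marginals of $\gamma^\omega$ are constant, so $\partial_p\log\gamma^\omega$ is orthogonal to $\mathcal L$ in $L^2(\gamma^\omega)$. It therefore equals $-N_p^\perp$, where $N_p^\perp$ is the component of $N_p$ orthogonal to $\mathcal L$. Hence
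\[
\sum_p\partial_p\int N_p\,d\gamma^\omega=-\sum_p\int(N_p^\perp)^2\,d\gamma^\omega
=-\min_{\varphi,\psi}\int|N-\varphi-\psi|_2^2\,d\gamma^\omega=:-Q(\omega).
\]

Take $\omega=\xi/j$. Comparison with $\gamma_0$ gives $H(\gamma^{\xi/j})\ge H(\gamma_0)-2C_0n|\xi|_\infty/j$. With probability at least $1/2$ we have $|\xi|_\infty\le C\sqrt j$. For large $j$, (\ref{high}) then holds, and $Q(\xi/j)\ge\kappa n$ by Proposition \ref{key}. The derivatives above are bounded in $\omega$, so Gaussian integration by parts gives
\begin{equation}\label{gain}
\E\Big\langle\xi,\int N\,d\gamma^{\xi/j}\Big\rangle=-\frac1j\,\E\,Q(\xi/j)\le-\frac{\kappa n}{2j}.
\end{equation}

Replace the part of $\pi_n$ carried by $\Gamma$ with the tilted measure:
\[
\gamma'=\pi_n+\pi_n(\Gamma)\,(\gamma^{\xi/j}-\gamma_0).
\]
This is a coupling of $\mu_n$ and $\nu_n$. Since $0\le s\le j^2$ on $\Gamma$, Lemma \ref{glue} gives $\int s\,d\gamma'\le O(j)+j^2$. By (\ref{slack}),
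\[
V_n(c+\tau\xi\cdot b)\le V_n(c)+O(j^2)+\tau\Big\langle\xi,\int N\,d\gamma'\Big\rangle .
\]
The measures $\pi_n$ and $\gamma_0$ do not depend on $\xi$, so they contribute zero to the expectation of the last term. From (\ref{gain}) and $n\tau\ge j^5$ we obtain
\[
D_j(c;A,B)\ge\pi_n(\Gamma)\,\frac{\kappa}{2j}-O(j^{-3}).
\]
As $\pi_n(\Gamma)\to1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be a cost given by Proposition \ref{upper}, and let $(A,B)\in\mathcal F$. Then $D_j(c;A,B)<j^{-2}$ infinitely often. By Proposition \ref{lower}, no ergodic optimal joining of $\mu_A$ and $\nu_B$ satisfies (\ref{excess}).

Now let $\pi$ be any optimal joining. Its marginals are ergodic, so almost all of its ergodic components are joinings of $\mu_A$ and $\nu_B$. Their costs average to the minimum, so almost all of them are optimal. The entropy of $\pi$ is the average of their entropies, and the theorem follows.
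\end{proof}

The next example shows that, even for equal entropies, the conclusion cannot be improved to say that the optimal joining is an isomorphism.

\begin{example}\label{ex}
Let $S=T$ be the doubling map of $\R/\mathbb Z$, and let $\mu=\nu$ be Lebesgue measure. Take
\[
c(x,y)=\dist(x,2y)+g(x,y),
\]
where $g$ has Lipschitz constant less than $1$. These costs form an open set in the Lipschitz topology. We have $c(x,y)\ge g(2y,y)$, with equality only when $x=2y$. The integral of $g(2y,y)$ is the same for all joinings. So the unique optimal joining is the one carried by $\{x=2y\}$. Its entropy is $\log2$, as in Corollary \ref{cor}, but it sends each $x$ to two points $y$.
\end{example}

\section{The case of lattices of higher dimension}

Let $d\ge2$, and let $X$ and $Y$ be full shifts on $\mathbb Z^d$ over finite alphabets. We use the distance $e^{-\min\{|i|_\infty:\,z_i\ne z_i'\}}$. Joinings and entropies now refer to the action of $\mathbb Z^d$. A window of radius $j$ carries entropy of order $j^d$, while the blocks we need have only $e^{O(j)}$ sites. This removes the restriction on $r$.

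\begin{thm}\label{lattice}
For every $r>0$ and for typical $r$-H\"older $c$, every optimal joining $\pi$ of any two Bernoulli measures $\mu$ and $\nu$ has entropy $\max\{h(\mu),h(\nu)\}$.
\end{thm}

\begin{proof}
If $\mu$ is a point mass there is nothing to prove. The other pairs of one-site laws are covered by the compact sets $\K_m$, $m\ge2$, on which every symbol has $\mu$-probability at most $1-1/m$. Put
\[
k=2j+1,\quad J=k^d,\quad \ell=\lceil e^{(r+1)j}\rceil,\quad n=\ell^d,\quad
\sigma=J^{-2}e^{-rj},\quad\tau=J^{-5}e^{-rj}.
\]
Blocks are patterns on a cube of side $\ell$, and positions are its subcubes of side $k$. The $b_p$ are the indicators of the patterns on $[-j,j]^d$, so $\E|\xi|_\infty\le C\sqrt J$. We follow the previous sections with these parameters.

\emph{Section \ref{sblock}.} Tile $\mathbb Z^d$ with independent copies of a minimizer for $V_n(c)$, and average over translations. The result is a joining, because the marginals are product measures. Boundary terms are $O(n/\ell)$ per block. So Lemma \ref{glue} becomes $\int s\,d\pi_n=O(n/\ell)$.

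\emph{Section \ref{srandom}.} The mean of the response is at most $CJ^{-5/2}$. On $\K_m$ we have $|w|_\infty\le n\big((1-1/m)^J+Cj/\ell\big)\le Cne^{-j}$. So (\ref{tail}) holds with $\kappa_1=1$ and with powers of $J$ in place of the powers of $j$. Property (G3) is immediate for product measures, and a net of mesh $\tau/(nJ^3)$ has $e^{O(j)}$ elements. Hence, for typical $c$ and each $m$, $\sup_{\K_m}D_j<J^{-2}$ infinitely often.

\emph{Section \ref{sgood}.} Suppose that an ergodic optimal joining has $h>\max\{h_1,h_2\}+5\varepsilon$. Let $p_t$ be the pattern at position $t$. Define good positions by (i) alone, with $J$ in place of $k$ in the exponents, and replace the bound on the slack by $s\le Jn/\ell$. The Shannon--McMillan theorem for $\mathbb Z^d$ gives $\pi_n(\Gamma)\to1$. In Lemma \ref{count} we have $W=\Lambda$. There are no heavy patterns, since $Mn=e^{O(j)}<e^{J\varepsilon}$ for large $j$. The residue classes are replaced by the $J$ translates of the tiling by cubes of side $k$, each of which leaves $O(kn/\ell)=o(n)$ sites uncovered. So Lemma \ref{count} holds as stated, and (\ref{cond}) holds when $j$ is replaced by $J$ in (\ref{high}).

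\emph{Sections \ref{schain} and \ref{smain}.} Proposition \ref{key} uses only Lemma \ref{count}, (\ref{cond}), the inequality in (\ref{pt}) and the bound on the support of $N$. It therefore remains true. The proof of Proposition \ref{lower}, with $\omega=\xi/J$, gives
\[
D_j\ge\frac{\kappa}{3J}-\frac{CJ}{\ell\tau}\ge\frac{\kappa}{3J}-CJ^6e^{-j}
\]
for all large $j$. This is incompatible with $D_j<J^{-2}$ infinitely often. Ergodic decomposition finishes the proof as before.
\end{proof}

\end{document}
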